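# A short proof of the characterization of polygon-universal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ophelders, Rutter, Speckmann and Verbeek characterized, by two distance conditions, the graphs with a prescribed cycle that can be drawn with straight edges inside every simple polygon. We give a short, self-contained proof of their theorem, including its planar and algorithmic parts. For sufficiency, every vertex chooses a corner of the polygon using only its own distances to the cycle, and no induction is needed. The planar case then reduces to a degree count.

## 1. The theorem

Let $G$ be a finite simple graph, and let $C$ be a cycle in $G$ with vertices $1,\dots,t$ in this order. Let $P$ be a simple polygon with vertices $p_1,\dots,p_t$, regarded as a closed region. A *drawing in $P$* maps $V(G)$ to $P$ so that each $i\in C$ goes to $p_i$ and the segment between any two adjacent vertices lies in $P$. Vertices may coincide and edges may cross, unless the drawing is called *planar*.

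The pair $(G,C)$ is *polygon-universal* if it has a drawing in every simple $t$-gon. It is *planar* if $G$ has a plane embedding whose outer face is bounded by $C$. Write $d_G$ and $d_C$ for distance in $G$ and in $C$, and consider two conditions.

- **Pair.** $d_G(i,j)=d_C(i,j)$ for all $i,j\in C$.
- **Triple.** If $v\notin C$, and $i,j,k\in C$ are distinct with $d_C(i,j)+d_C(j,k)+d_C(k,i)=t$, then $d_G(v,i)+d_G(v,j)+d_G(v,k)>t/2$.

**Theorem 1** (Ophelders, Rutter, Speckmann and Verbeek [1]).

1. *$(G,C)$ is polygon-universal if and only if Pair and Triple hold.*
2. *If they hold and $(G,C)$ is planar, then it has a planar drawing in every simple $t$-gon. The embedding can be prescribed, up to reflection.*
3. *If they hold, a drawing (not necessarily planar) in a given polygon can be found in linear time.*

The arXiv version of [1] states Triple for all $v\in V(G)$. Read literally, that condition fails when $G=C$ is a 4-cycle (take $i,j,k=1,2,3$ and $v=2$), although this pair is trivially polygon-universal. We therefore require $v\notin C$. This only weakens the hypothesis of the sufficiency statements.

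### Previous work

Planar drawings with a prescribed boundary were constructed by Tutte [2] for convex polygons and by Hong and Nagamochi [3] for star-shaped ones. Related extension problems are computationally hard [4, 5]. The only proof of Theorem 1 that I know is that of [1]. My comparisons refer to its full arXiv version, as I have not been able to consult the journal text.

That proof triangulates $P$ and assigns the vertices of $G$ to simplices by a dynamic program. Four lemmas show that the program is correct and optimal in a certain preorder. Four more inductive lemmas and a closing case analysis turn a failure of the program into a violation of Pair or Triple. The planar case needs a further analysis of the program on minimal instances. Necessity is shown by pictures of spiral polygons.

### What is new

The theorem is not new. The proof is simpler in three ways.

- **Sufficiency (§2).** A direct rule and two short lemmas replace the dynamic program, its optimality proof and the analysis of its failure. Clause (ii) in our definition of a trap is the notion of a "pulled" vertex from [1]. The new ingredient is clause (i), which makes any two traps of a vertex intersect.
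- **Planarity (§3).** As in [1], we triangulate the faces using an inner ring, remove separating triangles and contract edges. The last two steps come from the classical proof of Fáry's theorem [6, 7]. The main difficulty is to find an edge to contract, and here Euler's formula provides it.
- **Necessity (§4).** Two explicit polygons and one local operation take the place of the spirals.

The algorithm in §5 is a vertex-valued form of the one in [1], and the characterization no longer depends on it. Beyond textbook facts, we use only Chazelle's theorem that a simple polygon can be triangulated in linear time [8], and only for part 3.

### Labellings

Every simple polygon has a triangulation by diagonals. We view it as a graph $T\supseteq C$ on $\{1,\dots,t\}$ and use these standard facts.

- $T$ has $2t-3$ edges, and they do not cross: there are no edges $ac$ and $bd$ with $a<b<c<d$.
- The neighbours of $x$ in $T$, in cyclic order from $x+1$ to $x-1$ (mod $t$), induce a path, the *fan* of $x$.
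- $T$ has a vertex of degree 2, an *ear*. If $t>3$, removing it leaves a triangulation of a smaller polygon.

A *$T$-labelling* is a map $f\colon V(G)\to V(T)$ that fixes every vertex of $C$ and sends adjacent vertices of $G$ to equal or adjacent vertices of $T$. Given a $T$-labelling, placing each $v$ at $p_{f(v)}$ gives a drawing in $P$.

## 2. Sufficiency

Assume Pair and Triple throughout this section. For $v\in V(G)$ and $c\in C$, the *shadow* of $v$ with centre $c$ is
$$\{x\in C : d_C(c,x)\le d_G(c,v)\}.$$
The two conditions are used only through the following lemma.

**Lemma 2.**
(a) *Any two shadows of $v$ meet.*
(b) *If $v\notin C$, and three distinct vertices cut $C$ into three arcs (endpoints included), then some arc contains no shadow of $v$.*

*Proof.* (a) By Pair, $d_C(c,c')\le d_G(c,v)+d_G(c',v)$.

(b) Suppose the arcs contain shadows with centres $c_1,c_2,c_3$, and put $r_i=d_G(c_i,v)\ge1$. Then $c_i$ is at least $r_i$ steps from each end of its arc, so the centres are distinct and $2(r_1+r_2+r_3)\le t$. The path in $C$ from $c_i$ to $c_j$ through the third centre is longer than $r_i+r_j$, which is at least $d_C(c_i,c_j)$ by Pair. Hence $d_C(c_i,c_j)$ is the length of the other path, and these three distances sum to $t$. This contradicts Triple. ∎

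For $J\subseteq V(C)$, let $J-1$ and $J+1$ be its rotations by one step, and let $J^+=(J-1)\cup J\cup(J+1)$. An *interval* is a set $[a,b]=\{a,\dots,b\}$ with $1\le a\le b\le t$.

**Definition.** A set $J\subseteq V(C)$ *traps* $v$ if

- (i) $J$ meets every shadow of $v$, and
- (ii) $J$ contains a shadow of $v$, or each of $J-1$ and $J+1$ contains one.

A superset of a trap is a trap. By Lemma 2(a), every set containing a shadow of $v$ traps $v$.

**Lemma 3.**
(a) *Any two traps of $v$ meet.*
(b) *If $J$ traps $v$, then $J^+$ traps every neighbour of $v$.*
(c) *Let $v\notin C$ and $a+2\le x\le b-2$. If $[a,x]$ and $[x,b]$ trap $v$, then so does $[a+1,b-1]$.*

*Proof.* (a) Let $J$ and $K$ trap $v$. If one of them contains a shadow, the other meets that shadow by (i). Otherwise $J+1$ and $K+1$ both contain shadows. They meet by Lemma 2(a), and hence so do $J$ and $K$.

(b) Let $A$ be a shadow of $v$, and let $B$ be the neighbour's shadow with the same centre. Then $A\subseteq B^+$ and $B\subseteq A^+$. So if $A$ meets a set $X$, then $B$ meets $X^+$; and if $A\subseteq X$, then $B\subseteq X^+$. Apply this to $X=J$ and $X=J\pm1$.

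(c) Put $L=[a,x]$, $R=[x,b]$ and $J=[a+1,b-1]$, so that $L+1\subseteq J$ and $R-1\subseteq J$. If $L+1$ or $R-1$ contains a shadow, then so does $J$, and we are done. Otherwise $L$ and $R$ contain shadows, by (ii). Then $J-1\supseteq L$ and $J+1\supseteq R$ give (ii) for $J$. By Lemma 2(b), the third arc $V(C)\setminus J$ contains no shadow, which is (i). ∎

**Proposition 4.** *If Pair and Triple hold, then $G$ has a $T$-labelling for every triangulation $T$.*

*Proof.* For $x\in V(T)$, let the *span* $S_x=[a_x,b_x]$ be the smallest interval containing $x$ and its neighbours in $T$. Thus $S_1=S_t=[1,t]$. For any other $x$ we have $a_x<x<b_x$, and $b_x,a_x$ are consecutive in the fan of $x$. So the ends of every span differ by at least 2 and are adjacent in $T$. Since edges do not cross, any two spans are nested or have at most one point in common.

For each vertex $v$ of $G$ we choose a label $x=f(v)$ such that

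1. $x$ lies in every span that traps $v$;
2. $S_x$ traps every neighbour of $v$ in $G$.

Property 2 is automatic if $x\in\{1,t\}$. By Lemma 3(b), it also holds if some trap of $v$ lies strictly between $a_x$ and $b_x$.

If $v\in C$, take $x=v$. The set $\{v\}$ is a shadow of $v$, hence a trap, and both properties follow.

If $v\notin C$, consider the inclusion-minimal spans that trap $v$. There is at least one, because $[1,t]$ traps $v$. By Lemma 3(a), any two of them meet end to end, so there are at most two. Any common point of these spans has property 1, and we choose one with property 2 as follows.

- *There are two, $[a,x]$ and $[x,b]$.* Take their common end $x$. It is adjacent in $T$ to $a$ and $b$, and $[a+1,b-1]$ traps $v$ by Lemma 3(c).
- *There is one, $[a,b]$.* If $a=1$ or $b=t$, take that end. Otherwise $ab$ is a diagonal, and it lies in a triangle $abz$ of $T$ with $z\notin[a,b]$. If $z<a$, take $x=b$: the trap $[a,b]$ lies strictly between its neighbours $z$ and $b+1$. Symmetrically, if $z>b$, take $x=a$.

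Now let $uv$ be an edge of $G$ with $x=f(u)<y=f(v)$. Property 2 for $u$ and property 1 for $v$ give $y\in S_x$. Likewise $x\in S_y$. So $T$ has edges $ay$ and $xb$ with $a\le x<y\le b$. They do not cross, so $a=x$ or $b=y$. In either case $xy$ is an edge of $T$. ∎

This proves the "if" direction of Theorem 1(1).

## 3. Planar drawings

Fix a plane embedding of $G$ with outer cycle $C$. Call $G$ a *near-triangulation* if every inner face is bounded by a 3-cycle.

**Lemma 5.** *If $G$ has a $T$-labelling, then it is a plane subgraph of a simple near-triangulation with outer cycle $C$ that also has one.*

*Proof.* While $G$ is disconnected, add an edge across an inner face from a vertex $u$ in the component of $C$ to another component. Give that whole component the label of $u$.

Each inner face is now a disc bounded by a closed walk $w_1\dots w_m$ with $m\ge3$. Draw a new cycle $w'_1\dots w'_m$ inside it. Join $w'_i$ to $w_i$ and $w_{i+1}$ (indices mod $m$), and give it the label of $w_i$. The graph stays simple, the labelling stays valid, and the ring between the walk and the cycle is triangulated.

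It remains to triangulate a face bounded by a chordless cycle of length at least 4. Order $V(T)$ by repeatedly removing ears, so that each vertex forms a clique with its later neighbours. Take a vertex of the cycle whose label comes first. The labels of its two neighbours on the cycle are then equal or adjacent. Join these two neighbours, and repeat with the shorter cycle, which is again chordless. ∎

**Lemma 6.** *If a near-triangulation $G\ne T$ has a $T$-labelling, then it has one in which two adjacent vertices share a label.*

*Proof.* Suppose the given labelling $f$ has no such pair. Then, for every vertex $v$, the labels of its neighbours in rotation order form a walk in the fan of $f(v)$.

For $c\in C$, this walk joins $c+1$ and $c-1$, the two ends of the fan. Hence $\deg_G c\ge\deg_T c$. At least one of these inequalities is strict. Otherwise an ear of $T$ has degree 2 in $G$ as well and cuts off the same triangle in both graphs, and removing such common ears one at a time shows that $G=T$.

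Let $G$ have $k$ inner vertices. By Euler's formula it has $2t-3+3k$ edges, so its degree sum exceeds that of $T$ by $6k$. The inner degrees therefore sum to less than $6k$, and some inner vertex $v$ has degree at most 5.

The walk of $v$ is a closed walk of length at most 5 in a path, so it visits at most three consecutive vertices of that path. One of the visited labels is thus equal or adjacent to all of them. Give $v$ this label. ∎

**Proposition 7.** *Let $T$ be a triangulation of $P$. If the plane graph $G$ has a $T$-labelling, then it has a planar drawing in $P$ with the same embedding, up to reflection.*

*Proof.* By Lemma 5 it suffices to treat near-triangulations. We use induction on $|V(G)|$, for all polygons at once. If $G=T$, there is nothing to prove.

Suppose a 3-cycle $\Delta\ne C$ has a vertex inside it. Delete its inside and draw the rest by induction. Then draw the inside in the triangle occupied by $\Delta$, again by induction. This is possible because, when the polygon is a triangle, any assignment of labels to the inner vertices is valid.

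Otherwise, Lemma 6 gives a labelling with an edge $uv$ whose ends share a label. The vertices of $C$ have distinct labels, so we may assume $v\notin C$. Let $u,u_1,\dots,u_m$ be the neighbours of $v$ in rotation order. For $1<j<m$, the pair $uu_j$ is not an edge, since the 3-cycle $uvu_j$ would separate $u_1$ from $u_m$. Delete $v$ and add these edges $uu_j$ in the resulting face. This gives a smaller simple near-triangulation. The labelling remains valid because $u$ and $v$ had the same label, so we can draw this graph by induction.

Now erase the added edges. The triangles $uu_ju_{j+1}$, for $1\le j<m$, merge into an empty simple polygon $Q=uu_1\dots u_m$. They show that $u$ lies strictly on the inner side of the line through each side $u_ju_{j+1}$ of $Q$. Place $v$ on the bisector of the interior angle of $Q$ at $u$, so close to $u$ that the same holds for $v$. Both half-angles lie in $(0,\pi)$, so $v$ is also strictly on the inner side of the two sides at $u$. Hence $v$ lies in the interior of the kernel of $Q$, and it can be joined to all vertices of $Q$ without crossings. ∎

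Propositions 4 and 7 prove Theorem 1(2).

*Remark.* Since $v$ can be placed arbitrarily close to $u$, the induction can keep each inner face within any given $\varepsilon>0$ of a single triangle of $T$. A subsequential limit as $\varepsilon\to0$ has each edge inside a triangle of $T$, and it becomes planar under arbitrarily small perturbations. So we also recover the "accommodating" drawings of [1].

## 4. Necessity

An *obstacle* is a simple polygon with two or three marked vertices $q_i$, each of interior angle less than $\pi$, together with integer *budgets* $r_i\ge0$. We require that no point can be joined to every $q_i$ by a path of at most $r_i$ segments inside the polygon. Here are two obstacles, each with two sides between consecutive marks.

- The *dart* is $(0,0),(3,0),(1,1),(0,3)$, with marks $(3,0),(0,3)$ and budgets $1,0$. The segment between the marks leaves the polygon.
- The *pinwheel* is $(0,2),(0,3),(-1,0),(-2,0),(2,-1),(3,-2)$, with marks $(0,3),(-2,0),(3,-2)$ and budgets $1,1,1$. The interior angles at the marks lie in the half-planes $x\le0$, $y\le0$ and $x+y\ge1$ respectively, and these have no common point.

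**Lemma 8.** *From an obstacle and a mark $q$, one can make an obstacle in which this mark's budget is larger by one, and each of the two boundary arcs from it to a neighbouring mark has one more side. The other budgets and side counts are unchanged.*

*Proof.* Choose affine coordinates in which $q=(0,0)$ and the polygon $P$ coincides near $q$ with the first quadrant. For small $\varepsilon>0$, let $P_\varepsilon$ be the union of $P$ and the triangle with corners
$$(0,0),\qquad q_\varepsilon=(2\varepsilon,-\varepsilon),\qquad(\varepsilon,0).$$
This is a simple polygon in which these three vertices replace $q$. Move the mark to $q_\varepsilon$ and raise its budget by one.

A ray entering $P_\varepsilon$ from $q_\varepsilon$ leaves it through the $y$-axis between $(0,0)$ and $(0,\varepsilon)$. So every segment in $P_\varepsilon$ that ends at $q_\varepsilon$ has length $O(\varepsilon)$.

Suppose that $P_\varepsilon$ fails to be an obstacle for a sequence $\varepsilon\to0$, and take a point and paths witnessing each failure. Pad the paths with segments of length zero so that they use their full budgets. Pass to a subsequence along which all their vertices converge. The limit paths lie in $P$, since $P$ is closed, and the segment at $q_\varepsilon$ shrinks to the point $q$. The limit paths therefore meet the original budgets, a contradiction. ∎

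**Suppose Pair fails,** say $1\le r=d_G(i,j)<d_C(i,j)$. Apply Lemma 8 to the first mark of the dart $r-1$ times. The budgets become $r,0$, and both boundary arcs have $r+1$ sides. Both arcs of $C$ between $i$ and $j$ have at least $r+1$ edges, so subdividing sides gives a $t$-gon with marks $p_i,p_j$. A shortest $i$–$j$ path of $G$ cannot be drawn in it.

If angles of $\pi$ are not allowed, perturb this polygon slightly. There is still no drawing, since drawings in polygons converging to it would have a subsequence converging to a drawing in it.

**Suppose Pair holds and Triple fails** for $v\notin C$ and $c_1,c_2,c_3\in C$. Put $r_i=d_G(v,c_i)\ge1$. Pair gives $d_C(c_i,c_j)\le r_i+r_j$, so
$$t=\sum_{i<j}d_C(c_i,c_j)\le 2(r_1+r_2+r_3)\le t.$$
Equality holds throughout, so $c_1,c_2,c_3$ cut $C$ into arcs of lengths $r_i+r_j$. Apply Lemma 8 to the $i$th mark of the pinwheel $r_i-1$ times, for $i=1,2,3$. The result is an obstacle with budgets $r_i$ and with $r_i+r_j$ sides between the $i$th and $j$th marks. Number its $t$ vertices so that the marks are $p_{c_1},p_{c_2},p_{c_3}$. Then there is no possible position for $v$.

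This completes the proof of Theorem 1(1).

## 5. Linear time

**Proposition 9.** *Given $G$, $C$ and $T$, one can find a $T$-labelling, or decide that none exists, in time $O(|V(G)|+|E(G)|)$.*

*Proof.* Give each vertex a list of allowed labels: $\{c\}$ for $c\in C$, and $V(T)$ otherwise. A *solution* picks labels from the lists so that adjacent vertices receive equal or adjacent labels. Every list will be either *full* (all vertices of the current $T$) or *short* (one vertex, or the two ends of an edge).

While $T$ is not a triangle, take an ear $x$ with neighbours $a,b$. Let $X$ be the set of vertices whose list is $\{x\}$, and do the following.

1. Give the vertices of $X$ the label $x$.
2. Intersect the lists of their neighbours outside $X$ with $\{a,b\}$.
3. Delete $X$ from $G$, and delete $x$ from $T$ and from all remaining lists.

If a list becomes empty, report failure. Once $T$ is a triangle, any choice from the lists is a solution.

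A solution after a step clearly extends to a solution before it. Conversely, take a solution before the step. Every vertex outside $X$ with label $x$ also has $a$ or $b$ on its list; move all these vertices to such a label. The result is still a solution, because these vertices and all their neighbours have labels in the triangle $axb$. Now only $X$ uses the label $x$, so its other neighbours use $a$ or $b$. Restricting to $G-X$ gives a solution after the step.

For the running time, store full lists implicitly and find ears by maintaining degrees in $T$. When a vertex first gets a short list, put it in one bucket for each label on that list. The step for $x$ scans only the bucket of $x$ and the edges at $X$. Each vertex enters at most two buckets, and each edge is scanned at most twice. ∎

Triangulate $P$ in linear time [8] and run this algorithm. If Pair and Triple hold, it succeeds by Proposition 4. This proves Theorem 1(3).
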